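\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{main}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Zee{\mathbb{Z}}\def\Cee{\mathbb{C}}\def\Ar{\mathbb{R}}\def\Pee{\mathbb{P}}
\def\Gm{\mathbb{G}_m}\def\scrO{\mathcal{O}}\def\cC{\mathcal{C}}
\def\ft{\mathfrak{t}}\def\fM{\mathfrak{M}}\def\fN{\mathfrak{N}}
\def\fB{\mathfrak{B}}\def\fY{\mathfrak{Y}}\def\fT{\mathfrak{T}}
\def\ad{\operatorname{ad}}\def\Bun{\operatorname{Bun}}\def\Nm{\operatorname{Nm}}
\def\Jac{\operatorname{Jac}}\def\Proj{\operatorname{Proj}}

\title{Theta Functions, Monopole Chains, and the Donaldson Invariants of Elliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

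\begin{document}
\maketitle

\section*{Introduction}

We fix a simple, simply connected complex algebraic group $G$ of rank $r$, with maximal torus $T$, Weyl group $W$ and coroot lattice $\Lambda$. Give $\ft=\Lambda\otimes\Ar$ the invariant inner product for which the short coroots have square $2$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\alpha_0$ the lowest root. Write $\sum_{i=0}^r g_i\alpha_i^\vee=0$ with $g_0=1$, so that $h=\sum g_i$ is the dual Coxeter number. The operator
$$\mathsf M(v)=\sum_{i=0}^r g_i(\alpha_i^\vee,v)\,\alpha_i^\vee$$
on $\ft$ has positive eigenvalues $m_1^2,\dots,m_r^2$. The numbers $m_j>0$ are the \textsl{masses} of the affine Toda lattice built on the coroots.

In \cite{FM3}, Friedman and Morgan showed that the universal family of regular $G$-bundles on a singular cubic is unique, by computing the cohomology of its automorphism sheaf. They pointed to elliptic fibrations as a setting for the same methods. On an elliptic surface, spectral data fiber the moduli space of $G$-bundles in abelian varieties over a weighted projective space \cite{FMW}. For $SL_2$, this picture was developed in order to compute Donaldson invariants \cite{FM1}. The general fiber only accounts for the leading coefficient of the Donaldson polynomial. The later coefficients, which carry the basic classes, come from the singular fibers. The purpose of this paper is to find their generating series for every $G$.

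Let $n\geq 2$, and let $X$ be a very general double cover of $\Pee^1\times\Pee^1$ branched along a curve of bidegree $(4,2n)$. This is the standard model of the elliptic surface $E(n)$. Let $f$ be the class of the elliptic fiber and $\Gamma$ the class of the other fiber. For $k\gg 0$ and $H=a\Gamma+Nf$ with $N\gg a$, we shall see that the moduli space of $H$-stable $G$-bundles with $c_2=k$ is irreducible of dimension
$$d=2hk-n\dim G=2p+r(n-2),$$
where the second equality defines $p$. The Donaldson invariant $D_k(H)$ is the volume of the determinant class $\mu(H)=c_2/H$ on this space. Denote by $[\,\cdot\,]_d$ the part of a power series in $H$ which is homogeneous of degree $d$. We prove:

\begin{main}
There are constants $A>0$ and $\delta$, depending only on $G$ and $n$, such that for all large $k$, for $a$ fixed and $N\to\infty$,
$$\frac{D_k(H)}{d!}=A\prod_{i=0}^r\left(\frac{(\alpha_i^\vee,\alpha_i^\vee)}{2g_i}\right)^{g_ik}
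\left[e^{H^2/2}\prod_{j=1}^r\sinh^{n-2}\Big(\frac{m_j\,H\cdot f}{2}\Big)\right]_d+O(N^{p-k+\delta}).$$
\end{main}

The main term has degree $p$ in $N$. Thus the theorem gives the first $k-\delta$ coefficients of $D_k$, and every coefficient of the series is realized once $k$ is large. For $E_8$ and $n\geq 3$, the eight masses of the $E_8$ Toda theory can therefore be read off from the geometry of $E_8$-instantons. We do not determine the constant $A$ or the remaining coefficients of an individual $D_k$. Our invariants are the algebro-geometric ones, and we make no claim about their invariance under diffeomorphisms.

The proof degenerates $X$ so that its elliptic fibers become long cycles of orbifold lines. An instanton then breaks into \textsl{monopoles}, about $g_ik$ of them for the node $i$ of the affine Dynkin diagram. Each has a position on a circle and a position on a hyperelliptic curve, and between two monopoles the structure group reduces to $T$. We bound the volume from above by taking leading coefficients of sections, and from below by writing down enough determinants. In this way no compactification of the moduli space is needed. The two bounds meet in an average over the positions on the circle. That average is a Fredholm determinant of $\mathsf M$ tensored with the Green operator of the circle, and Euler's product for $\sinh$ finishes the proof.

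For $SU(2)$, the first coefficients were computed in \cite{FM1}, and the series $e^{Q/2}\sinh^{n-2}f$ is due to Kronheimer--Mrowka \cite{KM} and Fintushel--Stern \cite{FS}. Daemi and Xie \cite{DX} computed the invariants of $E(n)$ in rank three. Following Witten \cite{W}, Mari\~no and Moore \cite{MM} developed the physical theory for groups of higher rank, with an explicit conjecture for $SU(N)$; its algebraic form is due to G\"ottsche and Kool \cite{GK}. We know of no earlier computation of the series for an exceptional group. Several of the ideas below come from physics. The relevance of the Toda lattice was found by Martinec and Warner \cite{MW}, and proved for instantons on $\Cee^2$ by Braverman and Etingof \cite{BE}. Monopole constituents of instantons for arbitrary $G$ appear in \cite{Lee}, and the product preceding the bracket is a power of the gluino condensate computed from them in \cite{DHK}. Our upper bound uses the method of Okounkov bodies \cite{LM}.

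\subsection*{Notation and conventions}

We put $\kappa=2h$, and write $v^*=-w_0v$ for the opposition involution, which also permutes the nodes $0,\dots,r$ and fixes $0$. Its eigenspaces for $+1$ and $-1$ are $\ft_0$ and $\ft_1$, of dimensions $r_0$ and $r_1$, and $T_1\subseteq T$ is the subtorus corresponding to $\ft_1$. Unless $G$ is of type $A_r$ with $r\ge 2$, $D_{2j+1}$ or $E_6$, we have $\ft_1=0$, and everything said about $T_1$ may be skipped. The class $c_2$ is the generator of $H^4(BG)$ restricting to $-\frac12(c_1,c_1)$ on $BT$. The surface $X$ has equation $y^2=\sum_{j=0}^4q_j(b)x^j$, where the $q_j$ are forms of degree $2n$ on $B=\Pee^1$ whose coefficients are algebraically independent over $\mathbb Q$. The singular fibers of $\pi\colon X\to B$ are nodal, and
$$K_X=(n-2)f,\qquad \chi(\scrO_X)=n,\qquad \Gamma^2=0,\qquad\Gamma\cdot f=2.$$

\section{Preliminaries}

\subsection{Theta functions}

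For a curve $E$, let $\theta_E=\det R\Gamma(E,\ad V)^{-1}$, a line bundle on the stack $\Bun_G(E)$. If $E$ is smooth, the Picard group of this stack is $\Zee$, and $\theta_E$ is the $\kappa$-th power of the positive generator. Thus $c_1(\theta_E)=\kappa\int_Ec_2$. At a $T$-bundle of degree $\lambda\in\Lambda$, the torus acts on $\theta_E$ by the character $\pm\kappa(\lambda,\cdot)$. We use the following known results \cite{Lo, La, LS, FM2, FGL}.

\begin{theorem}\label{known}
\begin{enumerate}
\item[\rm (i)] If $E$ is smooth of genus one, the sections of the powers of the generator form a polynomial ring on variables of degrees $g_0,\dots,g_r$. Its $\Proj$ is $(\Jac E\otimes\Lambda)/W$, and the common zeroes of the variables are the unstable bundles.
\item[\rm (ii)] Outside codimension two, $\Bun_G(E)$ is a gerbe with commutative band over an open subset of this $\Proj$. The band is a torus away from the discriminant. Near a general point of the discriminant it is the regular centralizer of a group of semisimple rank one.
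\item[\rm (iii)] On $\Bun_G(\Pee^1)$, twist the $j$-th power of the generator by an irreducible representation at one point and its dual at another. The space of sections has dimension one if the representation has level at most $j$, and is zero otherwise.
\end{enumerate}
\end{theorem}

\subsection{A lemma on sections}

Let $P$ be a weighted projective space of dimension $p$ with hyperplane class $\xi$. Let $P^\circ$ be a smooth open subset whose complement has codimension greater than $l_0\geq1$. Let $Y$ be a smooth variety, projective and equidimensional over $P^\circ$. For $l\le l_0$ and a divisor class $\Theta$ on $Y$, the number $\int_Y\xi^{p-l}e^{\Theta}$ makes sense, since $p-l$ general hypersurfaces meet inside $P^\circ$.

\begin{lemma}\label{sections}
Let $\Theta$ range over a compact set of relatively ample classes. For $N$ large and $\ell\to\infty$, a line bundle $\mathcal L$ of class $\ell(\Theta+N\xi)$ satisfies, uniformly in $\Theta$,
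$$\frac{h^0(Y,\mathcal L)}{\ell^{\dim Y}}\le\sum_{l<l_0}\frac{N^{p-l}}{(p-l)!}\int_Y\xi^{p-l}e^\Theta+O(N^{p-l_0})+o(1).$$
Without the ampleness assumption, the left side is bounded when $N$ is bounded.
\end{lemma}
\begin{proof}
Cut by general hypersurfaces of degree $w$ to obtain $Y=Y_p\supset\dots\supset Y_{l_0}$, with $Y_{l_0}$ complete. Filtering by order of vanishing gives $h^0(Y_j,\mathcal L)\le\sum_{i\ge0}h^0(Y_{j-1},\mathcal L(-iw))$. There is a constant $N_1$ with the following property. On $Y_{l_0}$, a line bundle of class $\ell(\Theta+N'\xi)$ has no sections if $N'<-N_1$, and has $O(\ell^{\dim Y_{l_0}})$ sections if $N'$ is bounded. In the relatively ample case it is ample for $N'\geq N_1$, and then Riemann--Roch and Fujita vanishing give its sections. As $\ell\to\infty$, each of the $p-l_0$ summations becomes an integration in $N'$, and the result follows.
\end{proof}

\subsection{Bundles on twisted lines}

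Let $e$ be twice the Coxeter number, and let $\nu\colon\boldsymbol\mu_e\to T$ be the restriction of $2\rho^\vee$. Its centralizer is $T$, and $w_0\nu=\nu^{-1}$. The \textsl{twisted line} is the orbifold $\Sigma=[\Pee^1/\boldsymbol\mu_e]$. We consider only $G$-bundles whose isotropy at both orbifold points is conjugate to $\nu$. Such a bundle has a $T$-torsor at each end. It is \textsl{generic} if it is the trivial bundle on $\Pee^1$ with $\boldsymbol\mu_e$ acting through $\nu$. In that case its two $T$-torsors are canonically identified, and it is canonically equivariant under the rotations of $\Pee^1$.

By \cite{BS}, our bundles are equivalent to bundles on $\Pee^1$ with Borel reductions at two points. The Birkhoff decomposition stratifies their stack by the affine Weyl group. The generic bundle is the open stratum, and its complement is the union of divisors $\mathcal D_0,\dots,\mathcal D_r$. Let $G_i$ be the subgroup generated by $T$ and the root groups for $\pm\alpha_i$, viewed as a group of equivariant loops by inserting $z^{\pm2}$ in the root groups. The union of the open stratum and the open stratum of $\mathcal D_i$ is the stack of $G_i$-torsors with two Borel reductions, and $\mathcal D_i$ is the locus where these coincide.

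\begin{defn}
A family of bundles on $\Sigma$, parametrized by a curve $C$, has a \textsl{monopole of color $i$} at $c\in C$ if it meets the open stratum of $\mathcal D_i$ transversely at $c$.
\end{defn}

\begin{lemma}\label{monopole}
Consider families which are generic except for one monopole, of color $i$ at $c$. If $F$ is the $T$-bundle on $C$ at one end, the one at the other end is $F(\alpha_i^\vee c)$. Given $F$ and $c$, the families are parametrized by $y\in\Pee^1-\{0,\infty\}$. Here $\Pee^1$ is the $T$-invariant curve joining $F$ and $F(\alpha_i^\vee c)$ in the affine Grassmannian at $c$, and $y$ is the restriction of the family to $\{1\}\times C$. The degree of $\theta_C$ on this curve is $\kappa(\alpha_i^\vee,\alpha_i^\vee)/2$. Rotation by $z$ multiplies $y$ by $z^{\pm2}$.
\end{lemma}
\begin{proof}
We may work in $G_i$, and the computation is the one for $SL_2$. If two line subbundles $L_1,L_2$ of $V$ meet simply at $c$ and nowhere else, then $V$ lies between $L_1\oplus L_2$ and $L_1(c)\oplus L_2(c)$. It is any of the intermediate lattices except the two split ones, and those are the two associated graded bundles. The degree is found by comparing the weights of $T$ on $\theta_C$ at $0$ and $\infty$.
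\end{proof}

Now let $\scrO=\Cee[[\varpi]]$, with fraction field $K$. Let $E$ be a curve over $\scrO$ whose generic fiber is smooth and whose special fiber $E_0$ is a cycle of twisted lines, with nodes $[\{uv=\varpi\}/\boldsymbol\mu_e]$. The stack $\fB$ of bundles on $E$ with isotropy $\nu$ is smooth over $\scrO$, and its special fiber is irreducible. A bundle $\zeta$ on $E_0$ which is generic on every line is a $T$-bundle, determined by its holonomy $\gamma\in T$. Its root line bundles $\zeta_\beta$ have nontrivial isotropy, so they have no cohomology. Hence its deformations remain $T$-bundles, and $\theta_E$ has a canonical trivialization $\mathbf 1$ on the generic locus. We call $\zeta$ \textsl{very regular} if the $\zeta_\beta$ are pairwise non-isomorphic.

\begin{lemma}\label{cycle}
\begin{enumerate}
\item[\rm (i)] The section $\mathbf 1$ vanishes to order two along each $\mathcal D_i$. If $\chi$ is a weight with $2j+\chi(\alpha_i^\vee)\ge0$ for all $i$, then $\chi(\gamma)\mathbf 1^j$ extends to a section of $\theta_E^j$ on $\fB$.
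\item[\rm (ii)] Let $\zeta$ be very regular, and let $x,x'$ be disjoint sections of the smooth locus of $E$. For each root $\beta$ there is a section of $\theta_E\otimes\ad V_x\otimes\ad V_{x'}$ on $\fB$ whose value at $\zeta$ spans $\mathfrak g_\beta\otimes\mathfrak g_{-\beta}$. There is also a section of $\theta_E^2\otimes\ad V_x\otimes\ad V_{x'}$ with value $\beta^\vee\otimes\beta^\vee$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Along a transversal to $\mathcal D_i$ with coordinate $u$, the space $H^0(\ad V)$ has constant dimension $r$. It consists of the elements of the Lie algebra of $G_i$ preserving both reductions. Its image in $\ft_\Cee[[u]]$ is defined by $\alpha_i\equiv0 \bmod u$. By Serre duality $\theta_E=(\det H^0)^{-2}$, so $\mathbf 1$ vanishes to order two. By Lemma~\ref{monopole}, $\chi(\gamma)$ has order $\chi(\alpha_i^\vee)$. The sections listed therefore span all sections on the special fiber. Their number is the number of solutions of $\sum g_in_i=\kappa j$ with $n_i\ge0$. By Theorem~\ref{known}(i) this is the number of sections on the generic fiber, so they all extend.

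(ii) Extend $\zeta_\beta^{-1}$ to a line bundle $\mathcal W$ on $E$. The line bundle $\det R\Gamma(\ad V\otimes\mathcal W)^{-1}$ is isomorphic to $\theta_E$ over $K$, hence over $\scrO$. Represent $R\Gamma(\ad V\otimes \mathcal W)$ locally by a square matrix. Composing its adjugate with the coboundary at $x'$ and evaluation at $x$ gives a globally defined section, the theta function times the Szeg\H{o} kernel. At $\zeta$ the matrix has corank one, with kernel and cokernel coming from the summand $\zeta_\beta$. This gives the first section. The second is the bracket of those for $\beta$ and $-\beta$.
\end{proof}

\section{Automorphism sheaves and the moduli stack}

\subsection{Irreducibility}

Let $\fN_k$ be the stack of $G$-bundles $V$ on $X$ with $c_2=k$ which are semistable on the general fiber and satisfy $H^0(\ad V(-f))=0$. Let $\fM_k\subseteq \fN_k$ be the open substack where $H^0(\ad V(nf))=0$, or equivalently $H^2(\ad V(-2f))=0$. It is smooth of dimension $d$. Call $V$ \textsl{$f$-stable} if it has no proper parabolic reduction of degree zero on the generic fiber, defined over $\Cee(B)$.

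\begin{proposition}\label{irred}
Fix $c\ge0$, and let $k$ be large. A very general member of any irreducible substack of $\fN_k$ of dimension at least $d-c$ lies in $\fM_k$ and is $f$-stable. Moreover, $\fN_k$ has at most one irreducible component.
\end{proposition}
\begin{proof}
\textsl{The classifying map.} The generator of the Picard group extends to the relative stack of bundles on the fibers of $\pi$. The direct images of its powers form a graded algebra $\mathcal R$ on $B$. On a nodal fiber, Theorem~\ref{known}(iii) and the Peter--Weyl theorem identify the sections of level $j$ with the span of the characters of $G$ of level at most $j$. This has the same dimension as on a smooth fiber, and these spaces again form a polynomial ring. So $\mathcal R$ is locally a polynomial algebra on generators of degrees $g_i$. A bundle $V\in\fN_k$ defines, up to scaling, a nonzero homomorphism $\mathcal R\to\bigoplus_j\scrO_B(jk')$, where $k'-k$ is a constant. Choosing the images of the generators degree by degree, we see that for large $k$ these homomorphisms form an affine space $\mathbb A_k$ of dimension $hk+O(1)$. It maps smoothly, with irreducible fibers, onto any fixed space of jets.

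\textsl{The fibers have dimension at most $hk+O(1)$.} The bundle $\pi_*\ad V$ is a sum of at most $\dim G$ line bundles of degree $\le0$. Hence $h^1(\ad V)=d+O(1)$. A general holomorphic $2$-form $\omega$ gives a skew form on $H^1(\ad V)$ whose kernel has dimension at most $h^0(\ad V|\operatorname{div}\omega)=O(1)$. It therefore suffices to show that this form vanishes on a family $\mathcal V$, over a smooth base $S$, with constant classifying map. Up to a factor, the form on $S$ is the image of $\omega$ under the correspondence $\operatorname{ch}_2(\ad\mathcal V)$ \cite[Chapter 10]{HL}. Make a finite base change of $B$ and delete finitely many fibers. Then the fiberwise Fourier--Mukai transform of $\ad\mathcal V$ is supported on fixed sections. So in $K$-theory, $\ad\mathcal V$ is a sum of products of fixed line bundles on the surface with classes pulled back from the base curve times $S$. The class $\operatorname{ch}_2$ of such a product kills $\omega$, and so does any cycle supported on the deleted fibers.

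\textsl{The first assertion.} The image in $\mathbb A_k$ of the given substack now has codimension at most a constant $c'$. Given $c'+1$ smooth fibers and an integer $j$, it dominates the space of $j$-jets at one of them, over $b$ say. Near $b$, a very general $V$ is then a family of regular $T$-bundles, given by a section $\zeta$ of $\Jac\otimes\Lambda$ with very general $j$-jet. Suppose that $0\ne\varphi\in H^0(\ad V(nf))$. The eigenvalues of $\ad\varphi$ are defined on a cover of $B$ which belongs to a family of bounded dimension. The determinant of an eigenbundle with nonzero eigenvalue is a section of the Jacobian over this cover. Near $b$ it is $\chi(\zeta)$ for a nonzero weight $\chi$. Mordell--Weil groups of this nonisotrivial fibration are countable. Hence the jet of $\chi(\zeta)$ lies in a countable union of varieties of bounded dimension, a contradiction for $j$ large. The same argument, applied to the determinant of a parabolic subalgebra bundle of degree zero, proves $f$-stability.

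\textsl{Irreducibility.} Every component of $\fN_k$ has dimension at least $d$, so it meets $\fM_k$. On $\fM_k$, restriction to any doubled fiber is smooth. A general $V$ is therefore regular semisimple on the nodal fibers, stays in the gerbe of Theorem~\ref{known}(ii), and meets the discriminant transversely. Lifting a map from a curve to a gerbe is unobstructed, so every component dominates $\mathbb A_k/\Gm$. As in \cite{FM3, DG}, the general fiber is a principal homogeneous space over $H^1(B,\mathcal A)$, where $\mathcal A$ is the automorphism sheaf. It remains to see that this group is connected.

The general cameral cover $\widetilde B$ is connected. Indeed, over the family of sections with a fixed general value at one point, the total space of the covers is irreducible, because evaluation has irreducible fibers, and it has a section in its smooth locus. For large $k$ every root occurs in the ramification of $\widetilde B$. An $\mathcal A$-torsor is generically trivial by Tsen's theorem. By weak approximation for tori over $\Cee(B)$ \cite{CG}, it is a sum of modifications $\alpha^\vee\cdot\tilde b$ at unramified points $\tilde b\in\widetilde B$. Move $\tilde b$ to a fixed point of the reflection $s_\alpha$. Near there the modification is induced from the divisor $\tilde b-s_\alpha\tilde b$ on a double cover, and this divisor specializes to zero.
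\end{proof}

We shall see in Section 3 that $\fM_k$ is nonempty for large $k$.

\subsection{Statement of the main theorem}

\begin{defn}
For $H=a\Gamma+Nf$, let $L=\theta_\Gamma^a\otimes\theta_f^N$, so that $c_1(L)=\kappa\mu(H)$. Define
$$D_k(H)=\limsup_{\ell\to\infty}\frac{d!\,h^0(\fM_k,L^\ell)}{(\kappa\ell)^d}.$$
\end{defn}

Since the ring of sections is a domain, we may restrict $\ell$ to the multiples of any given integer. In particular $D_k$ is homogeneous of degree $d$.

\begin{remark}
This agrees with the usual algebro-geometric definition. For $N\gg a$, the Bogomolov inequality and the Hodge index theorem show that $H$-semistable bundles lie in $\fN_k$ and that $f$-stable members of $\fN_k$ are $H$-stable, cf.\ \cite[\S5.3]{HL}. By Proposition~\ref{irred}, the stack of $H$-stable bundles is irreducible and agrees with $\fM_k$ outside codimension two. The proposition and the bound $h^1=d+O(1)$, applied to smaller values of $c_2$, show that the boundary of the Donaldson--Uhlenbeck compactification \cite{B} has codimension at least two. So $D_k(H)$ is the degree of $\mu(H)$ on it. We do not use this remark.
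\end{remark}

\begin{theorem}\label{mainthm}
Put $t=H\cdot f=2a$ and $\Pi=\prod_{i=0}^r\big((\alpha_i^\vee,\alpha_i^\vee)/2g_i\big)^{g_i}$. Define $b_l$ by
$$\sum_{l\ge0}b_lu^{2l}=\prod_{j=1}^r\left(\frac{\sinh(m_ju/2)}{m_ju/2}\right)^{n-2}.$$
There are constants $A_1>0$ and $\delta$, depending only on $G$ and $n$, such that for large $k$, with $l_0=k-\delta$, for $a$ fixed and $N\to\infty$,
$$\frac{D_k(H)}{d!}=A_1\Pi^k\sum_{l<l_0}b_l\,t^{d-p+l}\frac{N^{p-l}}{(p-l)!}+O(N^{p-l_0}).$$
\end{theorem}

Since $H^2/2=tN$ and $d-2p=r(n-2)$, this is the theorem of the introduction.

\subsection{Explicit examples}

For $SL_{r+1}$ we have $\Pi=1$ and $m_j=2\sin(\pi j/(r+1))$. For $r=1$ the series is $e^{H^2/2}\sinh^{n-2}t$, as in \cite{KM, FS}. For $r=2$ it is proportional to $e^{H^2/2}(\cosh(\sqrt3\,t)-1)^{n-2}$, as in \cite[Theorem 2]{DX}.

For $G_2$ we have $\Pi=3/4$ and $m_j^2=6\pm2\sqrt3$.

If $G$ is simply laced, $(m_j)$ is the Perron--Frobenius vector of the Dynkin diagram \cite{Fr}, normalized by $\sum m_j^2=2h$. For $E_8$ we have $\Pi=2^{-26}3^{-12}5^{-5}$, and the masses are approximately proportional to
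$$1,\quad 1.618,\quad 1.989,\quad 2.405,\quad 2.956,\quad 3.218,\quad 3.891,\quad 4.783.$$

\section{Degeneration to chains of monopoles}

\subsection{The family of surfaces}

Put $\epsilon=\varpi^{e(a+1)}$. Over the product of $B$ with the family of conics $xx'=\epsilon$, take the double cover
$$y^2=q_2+q_3x+q_4x^2+q_1x'+q_0x'^2.$$
Its generic fiber has coefficients $\epsilon^2q_0,\epsilon q_1,q_2,q_3,q_4$, which are algebraically independent. It becomes $X$ under a suitable isomorphism $\overline K\cong\Cee$, so we may compute $D_k$ over $K$. Blow up to insert $a$ lines at the node of the conic, so that each node has equation $uv=\varpi^e$. Then replace each node by $[\{uv=\varpi\}/\boldsymbol\mu_e]$. The special fiber of the resulting family of surfaces is a chain
$$X'\cup(\Sigma\times C)\cup\dots\cup(\Sigma\times C)\cup X''$$
with $a$ middle components. Here $C$ is the curve $y^2=q_2$, of genus $g=n-1$, with hyperelliptic involution $\iota$. The \textsl{ends} $X'$ and $X''$ are conic bundles over $B$, with an $e$-th root taken along the bisection $C$. The dualizing sheaf is $\scrO((n-2)f)$. For all but finitely many $b\in B$, the fiber over $b$ is a cycle of twisted lines, and we call such $b$ \textsl{ordinary}.

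For $1\le j\le a$, choose a section of the family of chains through the $j$-th inserted line. Its preimage $\Gamma_j$ is a curve of class $\Gamma$ specializing to $\{1\}\times C$. We extend $L$ over $\scrO$ as $\bigotimes_j\theta_{\Gamma_j}\otimes\theta_f^N$.

\subsection{The ends}

A bundle on an end is the same as a bundle on the conic bundle with a Borel reduction along $C$. Over each $b\in B$, the stack of such objects on the fiber has a dense open point, which we call \textsl{generic}. The bundle is trivial there. If $C$ is unramified over $b$, the two flags are opposite. If it is ramified, they form a tangent vector $\eta\in\mathfrak g/\mathfrak b$ in the open orbit of the Borel subgroup, which exists by \cite{K}. Let $\mathcal E'$ and $\mathcal E''$ be the stacks of bundles on $X'$ and $X''$ which are generic over every point of $B$.

For an orbit $o$ of $*$ on the nodes, put $C_o=B$ if $o=\{i\}$, and $C_o=C$ if $o=\{i,i^*\}$ has two elements. Write $g_o=g_i$. A $T$-bundle $F$ on $C$ has line bundles $F_i$ attached to the fundamental weights. Define $\Nm F$ to be the collection, for $o\neq\{0\}$, of the line bundles $\Nm_{C/B}F_i$ or $F_i\otimes\iota^*F_{i^*}$ on $C_o$.

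\begin{lemma}\label{ends}
There is a fixed collection $\mathcal N'$ such that $\mathcal E'$ is a finite \'etale cover, of constant positive degree, of the stack $\mathcal E^\flat$ of $T$-bundles $F$ on $C$ with an isomorphism $\Nm F\cong\mathcal N'$. The same holds for $\mathcal E''$, with a collection $\mathcal N''$.
\end{lemma}
\begin{proof}
A bundle in $\mathcal E'$ is pulled back from $B$. Pair the highest weight lines of the flags at $c$ and $\iota c$. These pairings vanish only at the ramification points, and to fixed orders, since all generic bundles are locally isomorphic over $B$. This gives the isomorphism $\Nm F\cong\mathcal N'$.

Both stacks are stacks of sections of gerbes over $B$, with smooth bands $J$ and $J^\flat$ of dimension $r$. The map of gerbes is an isomorphism away from the branch points. At a branch point, an element of the kernel on Lie algebras is an $x\in\mathfrak n$ with $[x,\eta]\in\mathfrak n$. It is orthogonal to $\mathfrak b+[\mathfrak b,\eta]=\mathfrak g$, so it is zero. Thus $J$ is an open subgroup of $J^\flat$. The lifts of a given section form a torsor under the finite skyscraper sheaf $J^\flat/J$.
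\end{proof}

The components of $\mathcal E^\flat$ are indexed by the degree of $F$, which runs over a coset of the lattice spanned by the $\alpha_i^\vee-\alpha_{i^*}^\vee$. Each is a gerbe over an abelian variety isomorphic to $(\Jac C)^{r_0}$, and its stabilizer has identity component $T_1$.

\subsection{Chains of monopoles}

Let $S$ be a finite set in which each element $s$ has a color $i_s$, and put $v_s=\alpha_{i_s}^\vee$. Let $Y$ be the stack of the following data: objects of $\mathcal E'$ and $\mathcal E''$, with $T$-bundles $F'$ and $F''$; points $c_s\in C$; and an isomorphism
$$F''\cong F'\Big(\sum v_sc_s\Big).$$
Assign the elements of $S$ to distinct middle components. By Lemma~\ref{monopole}, the bundles on the special fiber with generic ends and exactly these monopoles form a $\Gm^S$-torsor $Z^\circ\to Y$. It is the open part of a $(\Pee^1)^S$-bundle $Z\to Y$. The points $c_s$ are allowed to coincide.

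Taking norms, the isomorphism gives sections $u_o$ of fixed line bundles on $C_o$, one for each orbit including $\{0\}$, defined up to scaling with weights $g_o$. If $o=\{i\}$, the divisor of $u_o$ is the image in $B$ of the points of color $i$. If $o=\{i,i^*\}$, it consists of the points $c_s$ of color $i$ and the points $\iota c_s$ of color $i^*$. In particular the number of monopoles with color in $o$ is
$$k_o=|o|g_ok_0+\text{constant}.$$
Let $P$ be the weighted projective space of all $(u_o)$. Write $u_i=u_o$ and $u_{i^*}=\iota^*u_o$. The holonomy on the fiber through $c$ compares the identifications given by the two ends. Hence, up to a fixed factor,
\begin{equation}\label{hol}
\chi(\gamma)=\prod_{i=0}^ru_i(c)^{\chi(\alpha_i^\vee)}.
\end{equation}
By Lemma~\ref{cycle}(i), $\theta_f$ is the pullback of $\scrO_P(\kappa)$, and all monomials in the $u_i(c)$ of degree divisible by $\kappa$ are reductions of theta functions. So $L$ extends naturally to $Z$.

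Computing $-\chi(\ad V)$ one component of the surface at a time gives
$$d=|S|+(r_0g-r_1)+(|S|+r_0-r_1g).$$
For large $k_0$, the three terms are the dimensions of the torsor, of $\mathcal E'$ and of $P$. It follows that $k_0-k$ is a constant, and that $\dim P=p$.

Let $P^\circ\subset P$ be the open set where every $u_o$ is nonzero and has more than $2n$ distinct zeroes, and where the bundle on the general fiber is very regular.

\begin{lemma}\label{open}
The complement of $P^\circ$ has codimension at least $k-O(1)$. Over $P^\circ$ we have $H^0(\ad V(nf))=0$.
\end{lemma}
\begin{proof}
For the first statement, only very regularity needs comment. If it fails, then \eqref{hol} is a prescribed function for one of finitely many $\chi\ne0$. Choose $o\neq\{0\}$ which occurs in it and fix the other sections. If $|o|=1$, there are finitely many choices for $u_o$. If $|o|=2$, there are finitely many up to multiplication by a rational function on $B$. In both cases the codimension is at least $k-O(1)$.

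A section of $\ad V(nf)$ is determined by a section $\varphi$ of $\ft_\Cee\otimes\scrO_C(nf)$ with $\iota^*\varphi=w_0\varphi$. As in Lemma~\ref{cycle}, $\alpha_i(\varphi)$ vanishes at the monopoles of color $i$. Since $\scrO_C(nf)$ has degree $2n$, we get $\varphi=0$.
\end{proof}

Choose $l_0=k-\delta$ smaller than this codimension, and with $2l_0<k_o$ whenever $|o|=2$. From now on we restrict $Y$ and $Z$ to $P^\circ$. By Lemma~\ref{ends}, $Y$ is a finite \'etale cover, of degree independent of $k$ and of the coloring, of
$$Y^\flat=\mathcal E^\flat\times\widetilde P,$$
where $\widetilde P\to P^\circ$ is the finite cover on which the points $c_s$ have been chosen.

\begin{defn}
For $\tau\in[0,a]^S$ and $\sigma\in[0,a]$, let $F(\sigma)=F'(\sum_{\tau_s<\sigma}v_sc_s)$, and let $\lambda(\sigma)$ be its degree. Define the class
$$\Theta_\tau=-\frac12\int_0^a\int_C\big(c_1F(\sigma),c_1F(\sigma)\big)\,d\sigma$$
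on $Y$. We say that $\tau$ is \textsl{balanced} on a component of $Y$ if $\int_0^a\lambda(\sigma)\,d\sigma\in\ft_0$.
\end{defn}

If $s$ lies on the $j_s$-th middle component, the \textsl{cube} of $Z$ is $\prod_s[j_s-1,j_s]$. At its vertices, $\kappa(\Theta_\tau+N\xi)$ is the class of $L$ on the corresponding torus-fixed sections of $Z\to Y$, and $\Theta_\tau$ is affine on the cube. By Lemma~\ref{monopole}, the direct image of $L^\ell$ on $Y$ is thus a sum of line bundles, one for each monomial in the $y_s$, of classes
\begin{equation}\label{grid}
\kappa\ell(\Theta_\tau+N\xi).
\end{equation}
Here $\tau$ runs over a grid in the cube with $\kappa\ell(v_s,v_s)/2$ steps in the direction $s$. The stabilizer $T_1$ acts trivially on such a summand exactly when $\tau$ is balanced.

\subsection{The components of the special fiber}

To let monopoles pass from one component to the next, we allow further chains of twisted lines to be inserted at the nodes. Let $\fT$ be the fiber product over $\scrO$ of $a+1$ copies of J.~Li's stack of expansions of $uv=\varpi$ \cite{Li}. The group $\boldsymbol\mu_e$ acts on the expansions by rotation, and we pass to the quotient. At each node, $\fT$ has charts $\varpi=s_0s_1\cdots s_j$. So it is normal, its special fiber is reduced, and its generic fiber is a point.

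Let $\fY$ be the stack of bundles on the expanded surfaces with isotropy $\nu$, with $\chi(\ad V)=-d$ and $H^0(\ad V(nf))=0$, which are generic (over $K$: semistable) on the general fiber over $B$. It is smooth over $\fT$. Hence it is normal, its generic fiber is $\fM_k$, and its special fiber $\fY_0$ is reduced. It contains the stacks $Z^\circ$, so $\fM_k\ne\emptyset$.

Since $H^2(\ad V(-2f))=0$, a general member of a component $\cC$ of $\fY_0$ lives on the unexpanded surface and is generic except for monopoles on distinct ordinary fibers. Call $\cC$ \textsl{simple} if these lie on distinct middle components. The simple components are the closures of the components of the various $Z^\circ$. In general, several monopoles may share a component or lie on an end. For a monopole on an end we choose one of the two sheets of $C$, which fixes its color and its point $c_s$.

We can move the monopoles independently. \'Etale locally near the fiber containing $s$, the surface is the product of a curve with a cycle of twisted lines. Away from that fiber the bundle is generic, and so is equivariant under rotation of the line carrying $s$. Rotating by $z_s$ and gluing back gives a family $V_z$ in $\cC$, parametrized by $z\in\Gm^S$, which we call an \textsl{orbit}. The same gluing makes sense on an expansion: near the fiber of $s$, pull back by a map which contracts all but one of the relevant lines. So we have the following limits, which lie in $\fY$ by the proof of Lemma~\ref{open}.

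\begin{enumerate}
\item[(a)] As one $z_s$ tends to $0$ or $\infty$, the monopole $s$ moves to a new line. The limit lies on exactly two branches of $\fY_0$. On the second, $s$ has passed to the adjacent component of the surface.
\item[(b)] Letting the $z_s$ degenerate one after another puts each monopole on its own new line. By Lemma~\ref{monopole}, this stratum of $\fY_0$ is a finite gerbe over $Y$. On the branch of $\cC$ it is a transverse intersection of $|S|$ divisors, whose equations are independent monomials in $z$ along the orbits.
\end{enumerate}

In particular, the numbers $k_o$ are the same for all $\cC$, and (b) attaches to $\cC$ a component of $Y$. The cube of $\cC$ is defined as before, with the factor $\{0\}$ or $\{a\}$ for a monopole on an end. Along an orbit, the restriction of $V_z$ to a general fiber is constant. Its restrictions to the $\Gamma_j$ move in the product of the curves of Lemma~\ref{monopole}. So a section of $L^\ell$ becomes a Laurent polynomial in $z$, and we may record its exponents as points $\tau\in\Ar^S$ as in \eqref{grid}. Regularity at a limit (a) is the inequality defining the corresponding face of the cube. The torus $T_1$ acts on the orbit through isomorphisms of bundles, so only balanced exponents occur.

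\section{Counting sections}

\subsection{Statement of the estimates}

In this section $k$ is fixed, and constants may depend on it. For a simple component $\cC$, let $Y_\cC$ be the coarse space of its component of $Y$. Let $dm(\tau)$ be the limiting density of those points of the grid \eqref{grid} on which the stabilizer acts trivially, normalized by $(\kappa\ell)^{|S|-r_1}$. It is a measure on the balanced slice of the cube:
\begin{equation}\label{measure}
dm(\tau)=A_2\prod_s\frac{(v_s,v_s)}2\cdot\delta_0\Big(\operatorname{pr}_{\ft_1}\int_0^a\lambda\Big)\,d\tau .
\end{equation}
The stabilizer does not depend on $k$ or $\cC$, and the roots generate its characters modulo the center. So $A_2>0$ depends only on $G$ and $n$. Put
$$I(a,N)=\sum_{l<l_0}\frac{N^{p-l}}{(p-l)!}\sum_{\cC\text{ simple}}\int dm(\tau)\int_{Y_\cC}\xi^{p-l}e^{\Theta_\tau}.$$

\begin{proposition}\label{estimate}
Let $\varrho=N/a$ be fixed and sufficiently large, and let $a\to\infty$. Then
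$$D_k(H)/d!=I(a,N)+O(a^d\varrho^{p-l_0})+o(a^d),$$
where the constant in the first error term does not depend on $\varrho$.
\end{proposition}

\subsection{The upper bound}

Call a component of $\fY_0$ \textsl{relevant} if its cube contains a balanced point. On a relevant component the degree of $F'$ is bounded independently of $a$, so there are finitely many. Let $U$ be a finite-dimensional subspace of $H^0(\fM_k,L^\ell)$. The elements of $U$ with no pole along any relevant component form a lattice. Its reduction modulo $\varpi$ has dimension $\dim U$, and embeds in the sum over relevant $\cC$ of the spaces of sections on the unexpanded part of $\cC$.

We claim that the exponents of these reductions lie in the cube. Suppose a face contains a balanced point. Then the second branch in (a) is also relevant, since its cube shares that face. By normality of $\fY$ the section is regular at the limit, so the inequality for that face holds. The inequalities for the other faces are redundant on the balanced slice. This proves the claim.

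Let $\cC$ be simple. The coefficient of each monomial is a regular section on $Y_\cC$ of one of the line bundles \eqref{grid}. The classes $\Theta_\tau/a$ are bounded. They are ample relative to $P^\circ$, since they restrict to a fixed ample class on $(\Jac C)^{r_0}$. By Lemma~\ref{sections}, the simple components together contribute at most $I(a,N)+O(a^d\varrho^{p-l_0})$ to $D_k(H)/d!$.

Let $\cC$ be any other relevant component. Filter its sections by their lexicographic order of vanishing along the divisors in (b). The leading coefficient is a regular section, on the whole stratum over $P^\circ$, of $L^\ell$ twisted by powers of the normal bundles. The order can be computed on a general orbit. So there are $O(\ell^{|S|-r_1})$ possible orders, each of size $O(\ell)$. The normal bundles come from a finite list independent of $a$, since empty middle components do not affect them. By Lemma~\ref{sections}, $\cC$ contributes $O(a^{d-|S|+r_1})$ for fixed $\varrho$.

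Finally we count these components. Up to boundedly many choices, a relevant component is determined by the positions $j_s$. Relevance determines $r_1$ of them up to a bounded ambiguity. Failure of simplicity, which means that two positions agree or one is at an end, determines one more. So there are $O(a^{|S|-r_1-1})$ such components, and their total contribution is $O(a^{d-1})$. This proves the upper bound.

\subsection{The lower bound}

Call a simple component \textsl{stable} if $0$ is an interior point of the image of its cube under $\operatorname{pr}_{\ft_1}\int\lambda$. The others contribute nothing to $I(a,N)$. Call a point of $Z$ \textsl{semistable} if some balanced monomial is nonzero there. The quotient $\overline Z$ of the semistable locus by the stabilizer is projective over $Y_\cC$. A section of a power of $L$ is \textsl{integral} if it is regular on the unexpanded part of $\fY$.

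\begin{lemma}\label{bpf}
There is an $N_0=O(a)$ such that, for $N=N_0$ and suitable $\ell$, the reductions of integral sections generate $L^\ell$ on the semistable locus of every stable component.
\end{lemma}
\begin{proof}
The degrees $\lambda(\sigma)$ are bounded. Choose a twist $\scrO(wf)$, independent of $a$, so that $\ad F(\sigma)(wf)$ has no $H^1$ on $C$. Put $e_0=\chi(\scrO_C(wf))$. Given $e_0\dim G$ points $x$ of $\Gamma_j$, the determinant of the evaluation map from $R\Gamma(\Gamma_j,\ad V(wf))$ is multilinear in the choice of a covector at each point. So it is a section of
\begin{equation}\label{pl}
\theta_{\Gamma_j}\otimes\bigotimes_x\ad V_x,
\end{equation}
defined for all bundles over $\scrO$. Suppose that $V|\Gamma_j$ is a $T$-bundle of degree $\lambda$. Use the coordinate on $\mathfrak g_\beta$ at $e_0+\beta(\lambda)$ of the points, for each root $\beta$, and use each $(\alpha_i^\vee,\cdot)$, $i\geq 1$, at $e_0$ points. The determinant is then nonzero for general points. Now let $V|\Gamma_j$ move along the curve of Lemma~\ref{monopole}. The determinant is an eigenfunction for $T$. So the choice adapted to $y=0$ works for all $y\ne\infty$, and conversely.

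Fix a semistable point, and a balanced rational $\tau$ whose monomial is nonzero there. For each $j$ take $\ell'$ determinants, adapted to the bundles $F(\sigma)$, $j-1<\sigma<j$, in the proportions in which these occur. The root $\beta$ is used $\ell'(ae_0+\beta(\int\lambda))$ times in all. Since $\tau$ is balanced, $\beta^*$ is used equally often. Take a second such collection of determinants, and match each occurrence of $\beta$ or $\alpha_i^\vee$ in the first with an occurrence of $\beta^*$ or $\alpha_{i^*}^\vee$ in the second. Place each matched pair on its own general fiber, at points over $c$ and $\iota c$.

The bundle on that fiber is very regular, and its $T$-structures over $c$ and $\iota c$ differ by $w_0$. So Lemma~\ref{cycle}(ii) gives a section whose value is exactly the required pair of covectors. Contract all the determinants against these sections. If necessary, multiply by lifts of $\mathbf 1$. The result is an integral section of $L^{2\ell'}$, with $N_0=ae_0\dim G$, which is nonzero at the given point. Finitely many such sections suffice.
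\end{proof}

\begin{lemma}\label{distinct}
The stable components define distinct discrete valuations of the function field of $\fM_k$. The residue fields are the function fields of the spaces $\overline Z$.
\end{lemma}
\begin{proof}
Let $V$ and $V'$ be bundles over a discrete valuation ring extending $\scrO$, whose special fibers are generic points of stable components. We show that every isomorphism between their generic fibers extends. Since the special fibers have automorphism group $Z(G)$, this proves both statements.

Over the generic point of $C$, both are $T$-bundles on the family of cycles, of degree zero on each line. The isomorphism acts on the reductions through some $w\in W$. A line bundle which has degree zero on each line and is generically trivial is trivial. Hence $w\nu=\nu$, and $w=1$. The isomorphism therefore differs from an integral one by an element of $T$. Its valuation $v$ lies in $\ft_1$, by compatibility with $\iota$. If $v=0$, the isomorphism extends in codimension one, and so everywhere.

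Suppose $v\neq 0$. Consider the tensor product over $j$ of the sections \eqref{pl} at general points. Both for $V$ and for $V'$ it is integral, and it has a unit component of $T_1$-weight $\pm\kappa\int\lambda$ for each vertex of the cube. The isomorphism changes the valuation of a component of weight $\chi$ by $v_0+\chi(v)$, for a constant $v_0$. By stability, $V$ has a unit component with $\chi(v)<0$, so $v_0>0$. Likewise $V'$ has one with $\chi(v)>0$, so $v_0<0$. This is a contradiction.
\end{proof}

Let $N>N_0$. Multiply the sections of Lemma~\ref{bpf} by the theta functions of Lemma~\ref{cycle}(i), which generate a power of $\scrO_P(1)$ as the fiber varies. Then $d+1$ general combinations define a rational map $\phi\colon\fM_k\dashrightarrow\Pee^d$ by sections of $L^\ell$.

On a projective model of $\overline Z$, the moving part of the reduced system is the sum of two nef classes. The first agrees over $P^\circ$ with the line bundle of Lemma~\ref{bpf}, and the second is $\kappa\ell(N-N_0)\xi$. In the $d$-th power of the sum, discard the terms containing $\xi$ at most $p-l_0$ times, which are nonnegative. The other terms are computed on complete subvarieties over $P^\circ$, by \eqref{grid} and Riemann--Roch. So the degree of the reduction of $\phi$ on $\overline Z$ is at least $d!(\kappa\ell)^d$ times
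$$\sum_{l<l_0}\frac{(N-N_0)^{p-l}}{(p-l)!}\int dm(\tau)\int_{Y_\cC}\xi^{p-l}e^{\Theta_\tau+N_0\xi}.$$
Since $N_0=O(a)$, the sum of these over $\cC$ is $I(a,N)+O(a^d\varrho^{p-l_0})$.

By Lemma~\ref{distinct}, the degrees of the reductions are the residue degrees of distinct extensions of the Gauss valuation of $K(\Pee^d)$. Their sum is at most $\deg\phi$. Finally, $\deg\phi\le(\kappa\ell)^dD_k(H)$: as $\fM_k$ is normal, the integral closure of the ring generated by the $d+1$ sections consists of regular sections. This completes the proof of Proposition~\ref{estimate}. \qed

\section{The average over positions}

\subsection{Passing to a circle}

It remains to find the leading term of $I(a,N)$ as $a\to\infty$. Up to a constant factor we may replace $Y$ by $Y^\flat$.

Changing a monopole of color $i$ at $c$ into one of color $i^*$ at $\iota c$ does not affect norms, so it does not change $Y^\flat$. We may therefore fix a labelled set $S$, with one chosen color for each orbit, and let $\tau_s$ range over the circle $\Ar/t\Zee$, where $t=2a$. A value $-a<\tau_s<0$ stands for the monopole $(v_s^*,\iota c_s)$ in position $-\tau_s$. Each bundle is then counted $\deg(\widetilde P/P^\circ)$ times.

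The cubes of the simple components fill the torus $(\Ar/t\Zee)^S$, and its balanced slices, up to a proportion $O(1/a)$. After summing over the components of $\mathcal E^\flat$, the balancing condition becomes
$$\sum_{i_s\in o}\tau_s\equiv\text{constant}\pmod t\qquad\text{for each $o$ with }|o|=2.$$
So \eqref{measure} becomes the invariant measure on a coset of a subtorus, with total mass a constant times $t^{|S|-r_1}\prod_s(v_s,v_s)/2$. Let $\mathbf E$ denote the average for this measure. By the choice of $l_0$, any $2l_0$ of the $\tau_s$ are independent and uniformly distributed.

Write the class of the graph of $c_s$ in $C\times Y^\flat$ as $[\mathrm{pt}]+\psi_s+\eta_s$, where $\psi_s$ is the K\"unneth component in $H^1\otimes H^1$ and $\eta_s$ is the pullback of the point class by $c_s$. Put $\gamma_{ss'}=\int_C\psi_s\psi_{s'}$. Since $\gamma_{ss'}$ is the projector onto $H^1(C)$ for $s\neq s'$, we have, for distinct $s_1,\dots,s_j$ and $j\ge1$,
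\begin{equation}\label{rel}
\eta_s^2=0,\qquad\eta_s\gamma_{ss'}=0,\qquad\gamma_{s_1s_2}\gamma_{s_2s_3}\cdots\gamma_{s_js_1}=-2g\,\eta_{s_1}\cdots\eta_{s_j}.
\end{equation}
Considering the divisor $u_o(c)=0$ gives
\begin{equation}\label{hyp}
\sum_{i_s\in o}\eta_s=\tfrac12|o|g_o\,\xi.
\end{equation}

Let $\mathsf G$ be the Green function of the circle: it has mean zero, and $-\mathsf G''=\delta_0-1/t$. Define
$$K^\pm_{ss'}=(v_s,v_{s'})\,\mathsf G(\tau_s-\tau_{s'})\pm(v_s,v_{s'}^*)\,\mathsf G(\tau_s+\tau_{s'}).$$

\begin{lemma}\label{green}
For balanced $\tau$, the integral of $e^{\Theta_\tau}$ over $(\Jac C)^{r_0}$ is a positive constant times $t^{r_0g}e^{\Omega}$, where
$$\Omega=-\sum_s\eta_s\Big(U_s+\sum_{s'}K^+_{ss'}\Big)-\frac12\sum_{s,s'}K^-_{ss'}\gamma_{ss'},$$
and $U_s$ is a function of $\tau_s$ alone with mean zero.
\end{lemma}
\begin{proof}
The formula we obtain will be unchanged by $(v_s,c_s,\tau_s)\mapsto(v_s^*,\iota c_s,-\tau_s)$, because $\iota$ changes the sign of $\psi_s$. So we may assume that all $\tau_s>0$. Write $c_1F(\sigma)=\lambda(\sigma)[\mathrm{pt}]+\psi(\sigma)+\eta(\sigma)$. Then
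$$\Theta_\tau=-\int_0^a(\lambda,\eta)\,d\sigma-\frac12\int_0^a\int_C(\psi,\psi)\,d\sigma.$$
Since $\Nm F'$ and $\Nm F''$ are constant, at $\sigma=0$ and $\sigma=a$ the class $\psi$ takes values in $\ft_0$, and $\eta$ takes values in $\ft_1$.

Let $\Phi(\sigma)=\int_0^\sigma\lambda$. As $\tau$ is balanced, $\Phi(a)\in\ft_0$. Integration by parts turns the first term into $\sum_s\eta_s(v_s,\Phi(\tau_s))$, and this is unchanged if a constant in $\ft_0$ is added to $\Phi$. Extend $\Phi$ continuously to the circle by $\Phi(-\sigma)=\Phi(\sigma)^*$. Its mean lies in $\ft_0$, and
$$\Phi''=\sum_s(v_s\delta_{\tau_s}+v_s^*\delta_{-\tau_s})+w'\delta_0+w''\delta_a,$$
where $w',w''\in\ft_0$ depend only on $\mathcal N'$ and $\mathcal N''$. Replacing $\Phi$ by $-\mathsf G*\Phi''$ gives the first sum in $\Omega$, with $U_s=(v_s,w')\mathsf G(\tau_s)+(v_s,w'')\mathsf G(\tau_s-a)$.

Extend $\psi$ to the circle by the same rule. Its only jumps are $v_s\psi_s$ at $\tau_s$ and $-v_s^*\psi_s$ at $-\tau_s$. If $\bar\psi$ is its mean, then
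$$\int_0^a(\psi,\psi)\,d\sigma=a(\bar\psi,\bar\psi)+\sum_{s,s'}K^-_{ss'}\psi_s\psi_{s'}.$$
The class $\bar\psi$ is the universal class $\psi(0)$ of $(\Jac C)^{r_0}$, translated by a $\ft_0$-valued class from $\widetilde P$. Taking the top coefficient in an exterior algebra is invariant under translation. So the integral of $\exp(-\frac a2\int_C(\bar\psi,\bar\psi))$ is a constant times $a^{r_0g}$.
\end{proof}

\subsection{The Fredholm determinant}

\begin{proposition}\label{det}
In degrees less than $l_0$,
$$\mathbf E(e^\Omega)=\prod_{j=1}^r\prod_{q=1}^\infty\left(1+\frac{m_j^2\,t\xi}{4\pi^2q^2}\right)^{g-1}=\sum_lb_l(t\xi)^l.$$
\end{proposition}
\begin{proof}
Expand $e^\Omega$ into monomials. Each involves at most $2l_0$ of the $\tau_s$, so we may treat them as independent. A monomial has average zero if some $\tau_s$ occurs in just one factor, and that factor is $U_s$ or is $K^\pm$ with two different indices.

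Consider a nonzero monomial with nonzero average, and let $S'$ be the set of $s$ for which it has a factor $\eta_sU_s$ or $\eta_sK^+_{ss'}$. By \eqref{rel}, there is only one such factor for each $s\in S'$, and no element of $S'$ occurs in a factor $\gamma$. Each $s\in S'$ must therefore occur as the second index of some $K^+$. So there are no factors $U_s$, and $s\mapsto s'$ is a permutation of $S'$. The factors $\gamma$ form a graph in which every vertex has valence at most two, since $\psi_s^3=0$. Valence one would give average zero, so this graph is also a union of cycles.

Summing over collections of disjoint cycles and using \eqref{rel}, we obtain
$$\log\mathbf E(e^\Omega)=\sum_{j\ge1}\frac{(-1)^j}j\sum_{s_1,\dots,s_j}\mathbf E\big(K^+_{s_1s_2}\cdots K^+_{s_js_1}-g\,K^-_{s_1s_2}\cdots K^-_{s_js_1}\big)\,\eta_{s_1}\cdots\eta_{s_j}.$$
Terms with a repeated index vanish. The other averages depend only on the orbits of the colors. By \eqref{hyp}, each sum over $s$ may thus be replaced by a sum over all nodes $i$, with $\eta_s$ replaced by $g_i\xi/2$ and with independent positions. The result is a trace on $\ft\otimes L^2(\Ar/t\Zee)$. Let $R$ be the involution $\varphi(\sigma)\mapsto\varphi(-\sigma)^*$ of this space, and let $\mathsf T=\mathsf M\otimes\mathsf G/t$, with $\mathsf G$ acting by convolution. The operator $\mathsf T$ commutes with $R$, and the cyclic sum for $K^\pm$ is
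$$\xi^j\operatorname{tr}\Big(\mathsf T^j\,\frac{1\pm R}2\Big).$$
Diagonalize $\mathsf M$ and $*$ simultaneously. For each eigenvector and each $q\ge1$, one of $\cos(2\pi q\sigma/t)$ and $\sin(2\pi q\sigma/t)$ gives an $R$-invariant function, and the other an anti-invariant one. So on either eigenspace of $R$, the nonzero eigenvalues of $\mathsf T$ are the numbers $m_j^2t/4\pi^2q^2$. This proves the first equality. The second follows from $\sinh z=z\prod_q(1+z^2/\pi^2q^2)$ and $g-1=n-2$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{mainthm}.} The degree of $\widetilde P$ over $P^\circ$ cancels the overcounting of bundles. Up to factors independent of $k$,
$$\int_P\xi^p=\prod_ig_i^{-g_ik},\qquad\prod_s\frac{(v_s,v_s)}2=\prod_i\left(\frac{(\alpha_i^\vee,\alpha_i^\vee)}2\right)^{g_ik}.$$
The product of these is $\Pi^k$. Also $|S|-r_1+r_0g=d-p$. Lemma~\ref{green} and Proposition~\ref{det} now give, for $N/a$ fixed,
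$$I(a,N)=A_1\Pi^k\sum_{l<l_0}b_l\,t^{d-p+l}\frac{N^{p-l}}{(p-l)!}+O(a^{d-1}),$$
with $A_1>0$ independent of $k$. Apply Proposition~\ref{estimate} to the multiples $jH$, divide by $j^d$, and let $j\to\infty$. Since $D_k$ is homogeneous of degree $d$, the theorem follows. \qed

\end{document}
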